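\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Minimizers of a planar Allen-Cahn system]{A short proof of the classification of minimizers for a planar triple-well Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of Geng's classification of the bounded entire minimizers $u:\R^2\to\R^2$ of the Allen-Cahn energy with potential
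\[
W(u_1,u_2)=|u|^4+2u_1u_2^2-\tfrac23u_1^3-|u|^2+\tfrac23 .
\]
We apply Geng's calibration on discs whose boundary circles have asymptotically least energy, and fit an explicit solution to each circle separately. This removes the need for the theory of blow-down limits and for the rigidity theorems on which the original proof rests.
\end{abstract}

\keywords{Allen-Cahn system, entire minimizers, triple junction, calibration}
\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{EL}
\Delta u-W_u(u)=0,\qquad u:\R^2\to\R^2,
\end{equation}
and its energy
\[
J(u,\Omega)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)\,dx,
\]
for the quartic potential
\begin{equation}\label{pot}
W(u_1,u_2)=|u|^4+2u_1u_2^2-\frac23u_1^3-|u|^2+\frac23 .
\end{equation}
The zeros of $W$, called wells, are
\[
a_1=(1,0),\qquad a_2=\big(-\tfrac12,\tfrac{\sqrt3}2\big),\qquad a_3=\big(-\tfrac12,-\tfrac{\sqrt3}2\big),
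\]
and $W$ is invariant under the symmetries of the triangle they span.

\begin{definition}
A smooth solution $u$ of \eqref{EL} on $\R^2$ is an \emph{entire minimizing solution} if $J(u,K)\le J(u+v,K)$ whenever $K$ is bounded and open and $v\in H^1_0(K;\R^2)$.
\end{definition}

We give a new proof of the following result of Geng \cite[Theorem 1.2]{G}.

\begin{theorem}\label{main}
Every bounded entire minimizing solution $u$ of \eqref{EL}, with $W$ as in \eqref{pot}, has exactly one of the following forms.
\begin{itemize}
\item[1.] One phase: $u\equiv a_i$ for some $i$.
\item[2.] Two phases: for some $i\ne j$, $h\in\R$ and $\mathbf n\in\mathbb S^1$,
\begin{equation}\label{two}
u(x)=\frac{a_i+a_j}2+\frac{a_i-a_j}2\,\tanh\Big(\frac{\sqrt6}2(x\cdot\mathbf n-h)\Big).
\end{equation}
\item[3.] Three phases: for some $x_0\in\R^2$ and $Q\in O(2)$,
\begin{equation}\label{three}
u(x)=u_*(Qx-x_0),\qquad u_*(x):=\frac{\sum_{i=1}^3e^{\sqrt2\,a_i\cdot x}\,a_i}{\sum_{i=1}^3e^{\sqrt2\,a_i\cdot x}} .
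\end{equation}
\end{itemize}
\end{theorem}

\begin{rmk}
The only fact about \eqref{EL} that we use without proof is the standard interior estimate by which a bounded entire solution has bounded first and second derivatives. None of the papers cited below is needed to follow the argument.
\end{rmk}

For the scalar Allen-Cahn equation, entire minimizers are one-dimensional up to dimension seven \cite{Savin}. With three wells a new profile appears already in the plane. Triple-junction solutions were constructed under symmetry constraints by Bronsard-Gui-Schatzman \cite{BGS} and by Alikakos-Fusco \cite{AF}, to whom the potential \eqref{pot} is due. Minimizing ones were obtained without symmetry by Alikakos-Geng \cite{AG} and Sandier-Sternberg \cite{SS}. As noted in \cite{G}, the profile $u_*$ was known in physics as an exact domain wall junction \cite{KS,EKNS}.

The central discovery of \cite{G} is a calibration: up to a null Lagrangian, the energy density is a positive quadratic form in the defect of an integrable first-order system. To exploit it, that paper first determines the behavior of $u$ at infinity from a substantial body of earlier work. The classification of blow-down limits \cite{AG,SS} splits the problem into three cases. One phase is handled by a density estimate \cite{AFd}, and two phases by the rigidity theorem \cite[Theorem 1.3]{SS}. For three phases one needs the uniqueness of the blow-down \cite{Gu} and the convergence of $u$ to a shifted heteroclinic along each interface \cite{Gr}. A stress tensor computation, which uses an identity from \cite{Sch}, then shows that the three shifts add up to zero. This is what allows a single translate of $u_*$ to match $u$ at infinity.

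Our observation is that no single solution has to match $u$ at infinity. It is enough to match $u$ on one sequence of circles, with a different rigid motion for each circle. The translations need no control, because the first-order system is translation invariant, and the rotations lie in a compact group. A rigid motion has three parameters, so three transition points can be fitted exactly. The relation between the shifts is thus arranged by a choice of rotation and no longer has to be proved.

Suitable circles are easy to find. Let $E(R)=J(u,B_R)$, and take radii along which $E'$ tends to $\ell=\liminf E'$. Suppose that $u$ changes phase $m$ times on these circles, and let $\sigma$ be the energy of a heteroclinic. Comparison with a cone gives
\[
m\sigma\le\ell\le\liminf_{R\to\infty}\frac{E(R)}R\le m\sigma .
\]
Equality forces the traces to consist of heteroclinics and nothing else, and it forces the cone to be a line or a triod.

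Several ingredients are borrowed. Lemmas \ref{lem:cal} and \ref{lem:explicit} are the calibration and the integration of the first-order system from \cite{G}; we reprove them in complex notation, where they take a few lines. The idea of bounding the defect by comparison with an explicit solution is also from \cite{G}. Circles of nearly optimal energy appear in \cite{SS,Gu}, where they are extracted from sharp-interface limits; see also \cite{AFG}. Moreover, \cite{Gu} centers an approximate triod at the Fermat point of the three transitions, as we do. Section \ref{sec:circles} uses simple instances of concentration-compactness \cite{Lions}, of the Modica-Mortola construction \cite{MM,Baldo}, and of Steiner's $120^\circ$ argument. What we add is the direct derivation of the circles from the inequalities above, and the use of the calibration circle by circle.

Section \ref{sec:pre} contains the calibration and its consequences. Section \ref{sec:circles} describes $u$ on the chosen circles, and Section \ref{sec:proof} proves Theorem \ref{main}.

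\section{Preliminaries}\label{sec:pre}

We identify $\R^2$ with $\mathbb C$, so that the wells are the cube roots of unity. A dot denotes the Euclidean product $p\cdot q=\re(\bar pq)$, and juxtaposition denotes the complex product. We write $\partial=\frac12(\partial_1-\ii\partial_2)$ and $\bar\partial=\frac12(\partial_1+\ii\partial_2)$. The disc $B_R$ is centered at the origin, and norms on circles are taken with respect to arc length.

\subsection{The calibration}
Since $W(v)=|v|^4-|v|^2-\frac23\re v^3+\frac23$, we have
\begin{equation}\label{sos}
W(v)=\tfrac23\big(1-|v|^2\big)^2+\tfrac13\big|\bar v-v^2\big|^2 .
\end{equation}
Let $\rho(v)=\min_i|v-a_i|$. From $\frac34\rho(v)\le|1-v^3|=|(1-|v|^2)+v(\bar v-v^2)|$ we get
\begin{equation}\label{coercive}
\rho^2\le CW\quad\text{on bounded sets.}
\end{equation}
For a locally Lipschitz map $v$, set
\[
f=\sqrt2\,\partial v-(1-|v|^2),\qquad g=\sqrt2\,\bar\partial v-(\bar v-v^2),
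\]
and define the \emph{defect} by
\[
\df(v)=\tfrac23|f|^2+\tfrac13|g|^2,\qquad \cD(v,\Omega)=\int_\Omega\df(v)\,dx .
\]

\begin{lemma}\label{lem:cal}
With $\Phi(v)=\frac{\sqrt2}3\big(2v-v^2\bar v+\frac12\bar v^2\big)$,
\begin{equation}\label{cal}
\df(v)=\tfrac12|\nabla v|^2+W(v)+\tfrac13\det\nabla v-\dv\Phi(v).
\end{equation}
In particular, $\cD(v,B_R)-J(v,B_R)$ depends only on the values of $v$ on $\partial B_R$.
\end{lemma}

\begin{proof}
Expanding the squares and using \eqref{sos},
\[
\df(v)=\tfrac43|\partial v|^2+\tfrac23|\bar\partial v|^2+W(v)-\tfrac{2\sqrt2}3\re\big[2(1-|v|^2)\partial v+(\bar v-v^2)\partial\bar v\big].
\]
The last term is $-2\re\partial(\Phi(v))=-\dv\Phi(v)$. Since $\frac12|\nabla v|^2=|\partial v|^2+|\bar\partial v|^2$ and $\det\nabla v=|\partial v|^2-|\bar\partial v|^2$, this is \eqref{cal}. The last two terms of \eqref{cal} are null Lagrangians.
\end{proof}

\subsection{Explicit solutions}

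\begin{lemma}\label{lem:explicit}
A map $v\in C^1(\R^2;\R^2)$ satisfies $\df(v)\equiv0$ if and only if
\begin{equation}\label{explicit}
v(x)=\frac{\sum_ic_ie^{\sqrt2\,a_i\cdot x}\,a_i}{\sum_ic_ie^{\sqrt2\,a_i\cdot x}}
\end{equation}
for some $c_1,c_2,c_3\ge0$, not all zero.
\end{lemma}

\begin{proof}
The functions $\lambda_i=\frac13(1+\bar a_iv+a_i\bar v)$ are the barycentric coordinates of $v$, that is, $\sum\lambda_i=1$ and $\sum\lambda_ia_i=v$. Using $\nabla\lambda_i=2\bar\partial\lambda_i$ and $a_i^2=\bar a_i$, we find
\[
3\nabla\lambda_i=2\big(a_i\overline{\partial v}+\bar a_i\bar\partial v\big),\qquad
3\lambda_i(a_i-v)=a_i(1-|v|^2)+\bar a_i(\bar v-v^2).
\]
Hence $\nabla\lambda_i-\sqrt2\lambda_i(a_i-v)=\frac{\sqrt2}3(a_i\bar f+\bar a_ig)$. As the numbers $a_i^2$ are distinct, $f=g=0$ is equivalent to
\begin{equation}\label{first}
\nabla\lambda_i=\sqrt2\,\lambda_i(a_i-v),\qquad i=1,2,3.
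\end{equation}

If $v$ is given by \eqref{explicit} and $S$ is the denominator, then $\lambda_i=c_ie^{\sqrt2a_i\cdot x}/S$ and $\nabla\log S=\sqrt2v$, which gives \eqref{first}.

Conversely, let $f=g=0$. The equation $\im f=0$ says that $v$ is curl free, so $\sqrt2v=\nabla\log S$ for some positive function $S$. By \eqref{first}, $\nabla(S\lambda_i)=\sqrt2\,S\lambda_ia_i$. Thus $S\lambda_i=c_ie^{\sqrt2a_i\cdot x}$ with $c_i\in\R$. Summing over $i$ identifies $S$ and yields \eqref{explicit}. Finally, $c_i=\lim_{t\to\infty}e^{-\sqrt2t}S(ta_i)\ge0$.
\end{proof}

\subsection{Heteroclinic connections}
For a curve $\gamma:\R\to\R^2$ let $\cE(\gamma)=\int_\R\big(\frac12|\gamma'|^2+W(\gamma)\big)\,ds$. For distinct wells $a,b$ put
\[
U_{ab}(s)=\frac{a+b}2+\frac{b-a}2\tanh\Big(\frac{\sqrt6}2s\Big).
\]
In terms of the unit vector $\nu=(b-a)/\sqrt3$,
\begin{equation}\label{wall}
U_{ab}(x\cdot\nu)=\frac{e^{\sqrt2\,a\cdot x}\,a+e^{\sqrt2\,b\cdot x}\,b}{e^{\sqrt2\,a\cdot x}+e^{\sqrt2\,b\cdot x}} .
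\end{equation}
The translates of this map are the maps \eqref{explicit} in which exactly the coefficients of $a$ and $b$ are positive.

\begin{lemma}\label{lem:1d}
If a $C^1$ curve $\gamma$ tends to distinct wells $a$ and $b$ at $-\infty$ and $+\infty$, then $\cE(\gamma)\ge\sigma:=\sqrt{3/2}$. Equality holds exactly for the translates of $U_{ab}$.
\end{lemma}

\begin{proof}
Apply \eqref{cal} to $v(x)=\gamma(x\cdot\nu)$. The determinant vanishes, $\dv\Phi(v)=(\Phi(\gamma)\cdot\nu)'$, and $\Phi(a_i)=a_i/\sqrt2$. Therefore
\[
\cE(\gamma)=\sigma+\int_\R\df(v)(s\nu)\,ds .
\]
So $\cE(\gamma)\ge\sigma$, with equality if and only if $v$ has the form \eqref{explicit}. In that case the coefficient of the third well $a'$ is zero. Otherwise, since $a'\cdot\nu=0$, we would have $v(x)=\lim_{t\to\infty}v(x+ta')=a'$ for every $x$.
\end{proof}

\subsection{A comparison estimate}
Minimality will be used only through the next lemma.

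\begin{lemma}\label{lem:comp}
Let $u$ be a bounded entire minimizing solution, let $R\ge2$, and let $v$ be Lipschitz on $\overline{B_R}$ with $|v|\le3$. Then, both for $F=J$ and for $F=\cD$,
\[
F(u,B_R)^{1/2}\le F(v,B_R)^{1/2}+C\|u-v\|_{H^1(\partial B_R)},
\]
where $C$ depends only on $\|u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $\phi(re^{\ii\theta})=(r-R+1)_+\,(u-v)(Re^{\ii\theta})$. Then $v+\phi=u$ on $\partial B_R$ and $\|\phi\|_{H^1(B_R)}\le C\|u-v\|_{H^1(\partial B_R)}$. By minimality and Lemma \ref{lem:cal}, $F(u,B_R)\le F(v+\phi,B_R)$. By \eqref{sos} and the definition of $\cD$, the quantity $F(w,B_R)^{1/2}$ is the $L^2$ norm of a vector of the form (linear function of $\nabla w$) $+$ (polynomial in $w,\bar w$). Since $v$ and $\phi$ are bounded, the triangle inequality gives $F(v+\phi,B_R)^{1/2}\le F(v,B_R)^{1/2}+C\|\phi\|_{H^1(B_R)}$.
\end{proof}

\section{Behavior of $u$ on large circles}\label{sec:circles}

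Given points $p_k^1,\dots,p_k^n$ in counterclockwise order on $\partial B_{R_k}$, we denote by $A_k^j(L)$ the counterclockwise arc from $p_k^j$ to $p_k^{j+1}$, shortened by the length $L$ at each end. The index $j$ is read modulo $n$. If $n=1$, the arc goes once around the circle.

\begin{proposition}\label{prop:circles}
Let $u$ be a bounded entire minimizing solution other than the constants $a_i$. Then there are $n\in\{2,3\}$, distinct wells $b_1,\dots,b_n$, radii $R_k\to\infty$ and points $p_k^1,\dots,p_k^n\in\partial B_{R_k}$ such that, for each $j$,
\begin{itemize}
\item[(i)] $p_k^j/R_k\to\tau_j$, where $\tau_{j+1}=e^{2\pi\ii/n}\tau_j$;
\item[(ii)] $u(p_k^je^{\ii s/R_k})\to U_{b_{j-1}b_j}(s)$ in $C^1_{loc}(\R)$;
\item[(iii)] $\displaystyle\lim_{L\to\infty}\limsup_{k\to\infty}\|u-b_j\|_{H^1(A_k^j(L))}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences without relabeling.

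\begin{step}
\emph{Choice of the circles.} Let $E(R)=J(u,B_R)$, so that $E'(R)$ is the integral of the energy density over $\partial B_R$. Lemma \ref{lem:comp} with $v\equiv a_1$ gives $E(R)\le CR$ for $R\ge2$. Hence
\begin{equation}\label{ell}
\ell:=\liminf_{R\to\infty}E'(R)\le\liminf_{R\to\infty}\frac{E(R)}R<\infty .
\end{equation}
Choose $R_k\to\infty$ with $E'(R_k)\to\ell$, and let
\[
Z_k=\{x\in\partial B_{R_k}:\rho(u(x))\ge\tfrac12\}.
\]
On any arc $A\subset\partial B_{R_k}$ that misses $Z_k$, the map $u$ stays within $\frac12$ of a single well $b$, and \eqref{coercive} gives
\begin{equation}\label{arc}
\|u-b\|_{H^1(A)}^2\le C\int_A\Big(\frac12|\nabla u|^2+W(u)\Big)\,ds .
\end{equation}
Suppose that $Z_k$ is empty for infinitely many $k$. For these $k$, Lemma \ref{lem:comp} with $v\equiv b$ gives $E(R_k)\le CE'(R_k)$, and so $E\le C\ell$ everywhere. Then $\ell=0$ by \eqref{ell}, so $E\equiv0$ and $u$ is one of the constants $a_i$. We may therefore assume that $Z_k\neq\emptyset$.
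\end{step}

\begin{step}
\emph{The transition layers.} Since $\nabla u$ is bounded, an arc of unit length centered at a point of $Z_k$ contributes at least a fixed positive amount to $E'(R_k)$. So a maximal $1$-separated subset of $Z_k$ has boundedly many points. We may assume that their number is constant, and that each of their mutual distances either stays bounded or tends to infinity. Keep one point from each group at bounded distance. This gives $n\ge1$ points
\[
p_k^j=R_ke^{\ii\theta_k^j}\in Z_k,\qquad 0\le\theta_k^1<\dots<\theta_k^n<2\pi,
\]
whose mutual distances tend to infinity, and a number $L_0$ such that the arcs $A_k^j(L_0)$ miss $Z_k$. Let $b_j$ be the well near which $u$ stays on $A_k^j(L_0)$.

We may assume that $b_j$ does not depend on $k$, that $\theta_k^j\to\theta_j$, and, by the Arzel\`a-Ascoli theorem, that
\[
u(p_k^je^{\ii s/R_k})\to\gamma_j(s)\quad\text{in }C^1_{loc}(\R).
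\]
Because the points move apart and $\rho(\gamma_j(0))\ge\frac12$,
\begin{equation}\label{lower}
\sum_{j=1}^n\cE(\gamma_j)\le\ell,\qquad \cE(\gamma_j)>0 .
\end{equation}
By \eqref{arc}, $\gamma_j-b_j\in H^1(L_0,\infty)$, so $\gamma_j(+\infty)=b_j$. In the same way, $\gamma_j(-\infty)=b_{j-1}$.
\end{step}

\begin{step}
\emph{An upper bound for $\ell$.} Put $\tau_j=e^{\ii\theta_j}$ and $\theta_{n+1}=\theta_1+2\pi$. Let $P_0$ be the map equal to $b_j$ on the (possibly empty) sector
\[
\Omega_j=\{re^{\ii\theta}:r>0,\ \theta_j<\theta<\theta_{j+1}\}.
\]
Call a piecewise constant map $P:\R^2\to\{a_1,a_2,a_3\}$ \emph{admissible} if $P=P_0$ outside $B_1$ and its jump set $\Sigma_P$ is a finite union of segments and rays. Values on $\Sigma_P$ are ignored. Let $\Lambda(P)$ be the length of $\Sigma_P\cap B_1$. We claim that
\begin{equation}\label{upper}
\ell\le\sigma\Lambda(P)\quad\text{for every admissible }P.
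\end{equation}

Fix $T>0$. Let
\[
\chi(s)=\frac12+\frac{\tanh(\sqrt6s/2)}{2\tanh(\sqrt6T/2)}\quad\text{for }|s|\le T,
\]
extended by $0$ to the left and by $1$ to the right. For distinct wells $a,b$, the profile $\chi(-s)a+\chi(s)b$ differs from $U_{ab}$ by $O(e^{-\sqrt6T})$ in $C^1([-T,T])$. Its energy $\sigma_T$ therefore tends to $\sigma$ as $T\to\infty$. Let $\delta_i$ be the signed distance to the boundary of the region $\{P=a_i\}$, positive inside, and equal to $\pm\infty$ if that boundary is empty. Define
\[
w_k(x)=\sum_{i=1}^3\chi\big(R_k\,\delta_i(x/R_k)\big)\,a_i .
\]
These maps are uniformly Lipschitz, and $|w_k|\le3$. At distance at least $T$ from $R_k\Sigma_P$ we have $w_k(x)=P(x/R_k)$. Within distance $T$ of an edge of $R_k\Sigma_P$, the map $w_k$ is the above profile in the normal coordinate, except in discs of radius $C(P,T)$ about the finitely many vertices. No edge is tangent to $\partial B_{R_k}$, so
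\[
J(w_k,B_{R_k})\le\sigma_T\Lambda(P)R_k+C(P,T).
\]
Since $\theta_k^j\to\theta_j$, every point of $\partial B_{R_k}$ outside a set of length $o(R_k)$ lies in some $A_k^j(L_0)$ and has a neighborhood in which $w_k=b_j$. By \eqref{arc} and the Lipschitz bounds, $\|u-w_k\|^2_{H^1(\partial B_{R_k})}=o(R_k)$. Lemma \ref{lem:comp} now gives $\limsup_kE(R_k)/R_k\le\sigma_T\Lambda(P)$. Using \eqref{ell} and letting $T\to\infty$, we obtain \eqref{upper}.
\end{step}

\begin{step}
\emph{The two bounds agree.} Let $m$ be the number of indices $j$ with $b_{j-1}\ne b_j$. By Lemma \ref{lem:1d}, \eqref{lower} and \eqref{upper},
\[
m\sigma\le\sum_{j=1}^n\cE(\gamma_j)\le\ell\le\sigma\Lambda(P_0)\le m\sigma .
\]
So equality holds throughout. Every $\cE(\gamma_j)$ is positive, hence $m=n$; in particular $n\ge2$. Each $\gamma_j$ has energy $\sigma$ and is thus a translate of $U_{b_{j-1}b_j}$. Since $\Lambda(P_0)=n$, the directions $\tau_j$ are distinct. Finally, for $L\ge L_0$, \eqref{arc} gives
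\[
\limsup_{k\to\infty}\sum_j\|u-b_j\|^2_{H^1(A_k^j(L))}\le C\Big(\ell-\sum_j\int_{-L}^L\big(\tfrac12|\gamma_j'|^2+W(\gamma_j)\big)\,ds\Big),
\]
and the right side tends to $0$ as $L\to\infty$. This is (iii). Moving each $p_k^j$ along the circle by a length independent of $k$, we obtain (ii) without affecting (iii) or $\tau_j$.
\end{step}

\begin{step}
\emph{The angles.} As $\ell=n\sigma$, \eqref{upper} says that $\Lambda(P)\ge n$ for every admissible $P$. Suppose that $\Omega_j$ has opening $\alpha<\pi$, and let $y$ be the point of its bisector at a small distance $t$ from the origin. Change $P_0$ to $b_{j-1}$ on the triangle with vertices $0,\tau_j,y$, and to $b_{j+1}$ on the triangle with vertices $0,y,\tau_{j+1}$. In the jump set, two radii are replaced by $[y,\tau_j]$ and $[y,\tau_{j+1}]$, which saves the length $2t\cos(\alpha/2)+O(t^2)$. The segment $[0,y]$, of length $t$, is added only if $b_{j-1}\ne b_{j+1}$. Hence $b_{j-1}\neq b_{j+1}$ and $2\cos(\alpha/2)\le1$.

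Every opening is therefore at least $2\pi/3$, so $n\le3$. If $n=2$, then $b_{j-1}=b_{j+1}$ and no opening is less than $\pi$. In both cases all openings equal $2\pi/n$, which is (i). The wells $b_j$ are distinct because consecutive ones differ and $n\le3$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
\setcounter{step}{0}

The three cases exclude each other, since the closure of the range of $u$ contains exactly one, two and three wells, respectively. Assume that $u$ is not one of the constants $a_i$, and apply Proposition \ref{prop:circles}.

The sectors $\Omega_j$ between $\tau_j$ and $\tau_{j+1}$ are two half-planes or three sectors of opening $2\pi/3$. We make an orthogonal change of the variable $x$, reversing the numbering if it is a reflection, so that
\[
\Omega_j=\{x:\ b_j\cdot x>b_i\cdot x\ \text{ for all }i\ne j\}.
\]
The unit normal to $\tau_j$ pointing into $\Omega_j$ is then $\nu_j:=\ii\tau_j=(b_j-b_{j-1})/\sqrt3$. We compare $u$ with
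\[
V(x)=\frac{\sum_{j=1}^ne^{\sqrt2\,b_j\cdot x}\,b_j}{\sum_{j=1}^ne^{\sqrt2\,b_j\cdot x}} .
\]
By Lemma \ref{lem:explicit}, all translates of $V$ have zero defect.

\begin{step}
\emph{Fitting a rigid motion to each circle.} By (i), $\zeta_k:=\sum_j\bar\tau_jp_k^j=(n+o(1))R_k$. Hence $\omega_k:=\zeta_k/|\zeta_k|\to1$. Put
\[
q_k^j=\bar\omega_kp_k^j,\qquad h_k^j=\nu_j\cdot q_k^j=\im(\bar\tau_jq_k^j),\qquad z_k=\frac{n-1}n\sum_jh_k^j\nu_j .
\]
Then $h_k^j=o(R_k)$ and $\sum_jh_k^j=\im(\bar\omega_k\zeta_k)=0$. Since $\nu_i\cdot\nu_j=-\frac1{n-1}$ for $i\ne j$, it follows that $\nu_j\cdot z_k=h_k^j$. In other words,
\begin{equation}\label{fit}
q_k^j=z_k+r_k^j\tau_j,\qquad\text{with }r_k^j\in\R,\quad r_k^j/R_k\to1,\quad z_k=o(R_k).
\end{equation}
(For $n=3$, $z_k$ is the Fermat point of the points $q_k^j$.) Define
\[
u_k(x)=u(\omega_kx),\qquad v_k(x)=V(x-z_k).
\]
\end{step}

\begin{step}
\emph{The traces match.} We claim that
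\begin{equation}\label{match}
\|u_k-v_k\|_{H^1(\partial B_{R_k})}\to0 .
\end{equation}
The maps $u_k$ satisfy (ii) and (iii) with $q_k^j$ in place of $p_k^j$. It suffices to show that the maps $v_k$ do too: then (ii) controls $u_k-v_k$ within arc length $L$ of the points $q_k^j$, and (iii) controls it on the rest of the circle.

As $r\to\infty$ we have $V(r\tau_j+y)\to U_{b_{j-1}b_j}(y\cdot\nu_j)$ in $C^1_{loc}(\R^2)$. Indeed, for $n=2$ the two sides are equal by \eqref{wall}. For $n=3$ the third exponential drops out, because $b_{j-1}\cdot\tau_j=b_j\cdot\tau_j=\frac12$ and $b_{j+1}\cdot\tau_j=-1$. Also $q_k^j(e^{\ii s/R_k}-1)\to s\nu_j$ in $C^1_{loc}(\R)$. Together with \eqref{fit}, this proves (ii) for $v_k$.

For $x\in\Omega_j$ and $i\ne j$ we have $(b_j-b_i)\cdot x\ge\sqrt3\dist(x,\partial\Omega_j)$. The formula for $V$ then gives
\begin{equation}\label{decay}
|V(x)-b_j|+|\nabla V(x)|\le Ce^{-\sqrt6\dist(x,\partial\Omega_j)},\qquad x\in\Omega_j .
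\end{equation}
Take $k$ so large that $|z_k|\le R_k/2$. By \eqref{fit}, the open arc from $q_k^j$ to $q_k^{j+1}$ lies in $z_k+\Omega_j$, and this sector is bounded by the rays from $z_k$ through the ends of the arc. Let $q$ be one of these ends, and let $y=z_k+t(q-z_k)$ with $t\ge0$. The function $t\mapsto|y|$ is convex, is at most $R_k/2$ at $t=0$, and equals $R_k$ at $t=1$. Hence, for $x\in\partial B_{R_k}$,
\[
|x-y|\ge\big||y|-R_k\big|\ge\tfrac12|t-1|R_k\ge\tfrac13|y-q|,
\]
and so $|x-y|\ge\frac14|x-q|$. By \eqref{decay}, on this arc $|v_k-b_j|+|\nabla v_k|$ decays exponentially in the distance to the nearer end, uniformly in $k$. This proves (iii) for $v_k$, and with it \eqref{match}.
\end{step}

\begin{step}
\emph{Conclusion.} Each $u_k$ is an entire minimizing solution with the same bound as $u$, and $\df(v_k)\equiv0$. By Lemma \ref{lem:comp} and \eqref{match},
\[
\cD(u_k,B_{R_k})\le C\|u_k-v_k\|^2_{H^1(\partial B_{R_k})}\to0 .
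\]
Since $\omega_k\to1$, we have $u_k\to u$ in $C^1_{loc}$. Therefore $\df(u)\equiv0$, and $u$ has the form \eqref{explicit} by Lemma \ref{lem:explicit}.

As $u$ is not one of the constants $a_i$, at least two coefficients $c_i$ are positive. If exactly two are, then $u$ has the form \eqref{two} by \eqref{wall}. Suppose that all three are. The vectors $(a_i\cdot x_0)_{i=1}^3$, $x_0\in\R^2$, fill the plane orthogonal to $(1,1,1)$. So we can write $\log c_i=\kappa-\sqrt2\,a_i\cdot x_0$ with $\kappa\in\R$, and then $u(x)=u_*(x-x_0)$. Undoing the orthogonal change of variable preserves the form \eqref{two} in the first case and gives \eqref{three} in the second.\qed
\end{step}

\end{document}
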